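# Cross sections and decay width of heavy quarkonium at next-to-leading order in a moving, anisotropic or non-equilibrium plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The in-medium width of heavy quarkonium is usually written as a cross section convoluted with a parton distribution. We find the relation that replaces this one at next-to-leading order, for any homogeneous plasma whose Debye mass is below the binding energy. It consists of one-parton cross sections and a two-parton kernel, all independent of the medium and given in closed form. For general distributions the width has a collinear divergence, which factorizes into the gluon occupation number. The divergence cancels for a plasma moving with any velocity at any chemical potential, and for spheroidally deformed distributions. The known result for equilibrium at rest is a special case.

## 1. Introduction

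A small quarkonium state in a plasma can break up by absorbing a gluon [1] or by scattering a parton. The second process is behind the imaginary part of the potential [2]. Both were derived in potential non-relativistic QCD (pNRQCD) in [3,4], and the results are reviewed in [5]. There the width is a cross section convoluted with $f$ for gluo-dissociation and with $f(1\pm f)$ for scattering, where $f$ is the parton distribution. It is argued in [5] that the cross sections carry over to any homogeneous and isotropic medium.

These are leading-order statements. When the binding energy $E$ exceeds the Debye mass $m_D$, scattering is only one part of the $O(\alpha_s)$ correction to gluo-dissociation. The complete correction is known for quarkonium at rest in thermal equilibrium at zero chemical potential [6–9]. For a moving state, gluo-dissociation is known at leading order [10]. Next-to-leading order (NLO) cross sections on a single parton were computed at large $N_c$ in [11], but they do not contain the terms with two medium partons, which are of the same order.

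Here we compute the complete NLO width for arbitrary quark, antiquark and gluon distributions, assuming neither equilibrium nor isotropy. To our knowledge this has not been done before. It includes the NLO width of a moving quarkonium, since in its rest frame the plasma is anisotropic.

Several ingredients come from earlier work. Writing medium loops as forward amplitudes goes back to [12]. It is known that collinear singularities need not cancel out of equilibrium [13]. Splitting kernels with Bose and Pauli factors appear in [14] and in kinetic theory [15].

Section 2 sets up the calculation. Section 3 treats gluo-dissociation at one loop and section 4 inelastic parton scattering. Section 5 combines them into the main result, eqs. (24)–(26). Section 6 extracts the cross sections and discusses particular media, and we conclude in section 7.

## 2. Non-relativistic EFT for the decay width

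We work in the quarkonium rest frame. Let $a_0$ be the Bohr radius and $p_{Hard}$ the typical parton energy. We assume
$$m_Q\gg 1/a_0\gg p_{Hard},\,E\gg m_D,\,\Lambda_{QCD},$$
with $p_{Hard}/E$ arbitrary. At leading order in the multipole expansion the dissociation width is [16,6,8]
$$\Gamma_n=\frac{g^2T_F}{3N_c}\int\frac{d^3p_r}{(2\pi)^3}|\langle n|\mathbf r|\mathbf p_r\rangle|^2\,G(\omega),\qquad \omega=\frac{p_r^2}{m_Q}-E_n>0,$$
$$G(\omega)=\int dt\,e^{-i\omega t}\langle E^a_i(t)W^{ab}(t,\infty)W^{bc}(\infty,0)E^c_i(0)\rangle .\tag{1}$$
Here $|\mathbf p_r\rangle$ is an octet scattering state, $W$ is the adjoint temporal Wilson line and $T_F=1/2$. States with $l>0$ are averaged over orientations. Equation (1) is the golden rule for the dipole interaction and does not use equilibrium.

Writing $G=(N_c^2-1)\,\omega^3\mathcal N(\omega)/\pi$, we have
$$\Gamma_n=\int\frac{\omega^2d\omega}{2\pi^2}\,\sigma_n(\omega)\,\mathcal N(\omega),\qquad 
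\sigma_n=\frac{8\pi^2}{3}\alpha_sC_F\,\omega\!\int\!\frac{d^3p_r}{(2\pi)^3}|\langle n|\mathbf r|\mathbf p_r\rangle|^2\,\delta\Big(\omega-\frac{p_r^2}{m_Q}+E_n\Big).\tag{2}$$
This $\sigma_n$ is the gluo-dissociation cross section of [3,5]. Radiative corrections to the wave functions do not involve the medium and are understood to be included in it. Our task is to compute $\mathcal N$ to $O(\alpha_s)$.

### 2.1. The medium

The medium is homogeneous, colour neutral and unpolarized. At zeroth order it consists of uncorrelated massless partons with occupation numbers $f_g(\mathbf k)$, $f_q(\mathbf k)$ and $f_{\bar q}(\mathbf k)$, which may depend on flavour. We take them smooth and rapidly decreasing. For now $f_g$ is bounded; the Bose singularity is restored in section 5.

We write a light-like momentum as $p(1,\mathbf v)$, with $|\mathbf v|=1$ and $p$ of either sign. Negative $p$ describes an emitted parton. Define
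$$\phi_p=\mathrm{sgn}(p)f_g(|p|\mathbf v),\qquad F_p=\phi_p-\theta(-p),\qquad f_\omega=f_g(\omega\mathbf v),$$
$$\psi_p=\theta(p)f_q(p\mathbf v)-\theta(-p)f_{\bar q}(|p|\mathbf v),\qquad X_p=\psi_p+\theta(-p).\tag{3}$$
The functions $\bar\psi_p$ and $\bar X_p$ follow by $q\leftrightarrow\bar q$. The average over $\mathbf v$ is denoted by $\langle\cdot\rangle$. At leading order $\mathcal N=\langle f_\omega\rangle$.

Throughout, $p'=\omega-p$. For two directions with cosine $c$ we set $s^2=1-c^2$ and $w=(1+c)/(1-c)$. We also need
$$P_g=\frac p{p'}+\frac{p'}p+\frac{pp'}{\omega^2}=pp'\Big(\frac1{p^2}+\frac1{p'^2}+\frac1{\omega^2}\Big),\qquad P_q=\frac{p^2+p'^2}{\omega^2}.$$

We use $d=3-2\epsilon$ spatial dimensions, with $h=2-2\epsilon$ gluon polarizations, and normalize $\mathcal N$ to the $d$-dimensional leading order. The average over two directions is written $\langle\!\langle\cdot\rangle\!\rangle_\rho$. In it the measure $dc/2$ becomes
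$$\Big(\frac{\Lambda_R^2e^{\gamma_E}}{\rho^2}\Big)^{\epsilon}\frac{(1-c^2)^{-\epsilon}}{\Gamma(1-\epsilon)}\frac{dc}2,$$
where $\Lambda_R$ is the $\overline{\rm MS}$ scale and $\rho^{-2\epsilon}$ comes from the radial integrals. In particular
$$\langle\!\langle w\rangle\!\rangle_\rho=\Big(\frac{\Lambda_R^2}{4\rho^2}\Big)^{\epsilon}W_\epsilon,\qquad W_\epsilon=\frac{e^{\gamma_E\epsilon}\,\Gamma(-\epsilon)\Gamma(2-\epsilon)}{\Gamma(1-\epsilon)\Gamma(2-2\epsilon)}=-\frac1\epsilon\Big[1+\epsilon+\Big(2-\frac{\pi^2}4\Big)\epsilon^2+\dots\Big].\tag{4}$$
All medium effects will be expressed through two kernels,
$$K_g(x)=P_g\,w+\frac{pp'(h-2-2c)}{h\,x^2},\qquad K_q=\frac2h\,\frac{h-2pp'(1+c)/\omega^2}{1-c}=\frac{P_q-\epsilon}{1-\epsilon}\,w+1 .\tag{5}$$

### 2.2. Diagrams

We use the real-time formalism in Coulomb gauge. The $A_0$ and ghost propagators are instantaneous, so they have neither a cut nor a medium part. Let $(a\times b)^c=f^{cde}a^db^e$ and $\chi=-\int_t^\infty dt'A_0$. Up to an overall sign, the operator in (1) is
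$$WE_i=\partial_t(A_i+g\,\chi\times A_i)-\partial_iA_0+\dots\tag{6}$$
The omitted terms contain two $A_0$ fields and at this order enter only vacuum loops.

The correction to the Wightman propagator is
$$\delta D^<=D_R\Pi^<D_A-D_R\Pi_RD^<-D^<\Pi_AD_A .\tag{7}$$
For transverse gluons $D_R=[k^2-(\omega+i0)^2]^{-1}$ and $D^<=2\pi\delta(k^2-\omega^2)f_g(\mathbf k)$. Transverse–longitudinal mixing drops out of $E_iE_i$.

There are therefore two classes of terms. In the first, one gluon is cut. It consists of the last two terms of (7) and the term $\chi\times A$ in (6). In the second, two partons are cut, which is the first term of (7).

For $\epsilon<0$, both $\Pi^<$ and ${\rm Im}\,\Pi_R$ vanish on the light cone faster than $|k^2-\omega^2|$, as can be read from section 4. Hence (7) has no pinch singularity, even out of equilibrium.

Two transverse gluons with incoming momenta $\mathbf a,\mathbf b$ and polarizations $\mathbf e,\mathbf e'$ couple to $A_0$ through $(\mathbf e\cdot\mathbf e')(a^0-b^0)$. They couple to $\mathbf A$ through
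$$\mathbf J=(\mathbf e\cdot\mathbf e')(\mathbf a-\mathbf b)+2\mathbf e'(\mathbf b\cdot\mathbf e)-2\mathbf e(\mathbf a\cdot\mathbf e').$$
The cross terms cancel in $\mathbf J^2$. Summing over polarizations with $\sum(\mathbf e\cdot\mathbf e')^2=h-s^2$ gives
$$\sum\mathbf J^2=(h-s^2)(\mathbf a-\mathbf b)^2+4hs^2(a^2+b^2),\qquad \sum[\mathbf J\cdot(\mathbf a+\mathbf b)]^2=(h-s^2)(a^2-b^2)^2.\tag{8}$$

## 3. Gluo-dissociation

### 3.1. Medium loops

The medium part of the transverse self-energy is an integral over forward amplitudes,
$$-{\rm tr}\,\Pi_T=g^2\!\int\!\frac{d^dp}{(2\pi)^d\,2|p|}\sum_{{\rm sgn}\,p=\pm}\Big[N_cf_gM_g+T_F\sum_f(f_q+f_{\bar q})M_q\Big].\tag{9}$$
The distributions are evaluated at $|p|\mathbf v$, so terms of $M$ that are odd in $p$ drop out. Let $c=\hat{\mathbf k}\cdot\mathbf v$, $\boldsymbol\ell=\mathbf k-p\mathbf v$ and
$$\Delta=\ell^2-p'^2=k^2-\omega^2+2p(\omega-kc).$$
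Transverse exchange, Coulomb exchange and the four-gluon vertex give the three terms of
$$M_g=\frac{\sum\mathbf J^2-(h-s^2)(k^2-p^2)^2/\ell^2}{\Delta}-\frac{(h-s^2)(\omega+p)^2}{\ell^2}-(h^2-h+s^2),\tag{10}$$
with $\mathbf a=\mathbf k$ and $\mathbf b=-p\mathbf v$ in (8). The Dirac trace gives
$$M_q=\frac{8p^2s^2-4hp(\omega-kc)}{\Delta}.\tag{11}$$

Next consider $\chi\times A$. Let the absorbed gluon have colour vector $\alpha$ and the medium gluon colour vector $\beta$. Gauss's law, $\nabla^2A_0=gA_i\times\partial_tA_i$, gives
$$\chi=g\,\frac{(\mathbf e\cdot\mathbf e')(\omega+p)}{\ell^2(p'-i0)}\,\alpha\times\beta .$$
The colour sum turns $(\alpha\times\beta)\times\beta$ into $-N_c\alpha$. The $\delta(p')$ part is imaginary relative to the tree amplitude and does not interfere with it. Twice the real part is equivalent to adding
$$-\frac{2(h-s^2)(\omega+p)(k^2-\omega^2)}{\ell^2\,p'}$$
to $M_g$, with a principal value at $p'=0$.

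We need $M_g$ only to first order in $k^2-\omega^2$. To this order
$$(\omega+p)^2+\frac{2(\omega+p)(k^2-\omega^2)}{p'}=\frac{(k^2-p^2)^2}{p'^2}.$$
Since $1/\Delta+1/p'^2=\ell^2/(\Delta p'^2)$, the factors $1/\ell^2$ cancel. The total is
$$M_g=\frac{(h-s^2)\big[k^2+p^2+2kpc-(k^2-p^2)^2/p'^2\big]+4hs^2(k^2+p^2)}{\Delta}-(h^2-h+s^2).\tag{12}$$

At $k=\omega$ we have $\Delta=2p\omega(1-c)$ and $\partial_k\Delta=2(\omega-pc)$. Equations (11) and (12) then give
$$M_g=-h^2+\frac{2h(1+c)(p^2+\omega^2)}{p\omega},\qquad M_q=-2h+\frac{4p(1+c)}\omega,$$
$$\partial_kM_g=-\frac{4(h-s^2)}{p'(1-c)}+\frac{4h(1+c)}p-\frac{2hw\,(p^2+\omega^2)(\omega-pc)}{p^2\omega^2},$$
$$\partial_kM_q=\frac2p\,\frac{h-2p(1+c)(\omega-pc)/\omega^2}{1-c}.\tag{13}$$
The first line shows that on shell ${\rm tr}\,\Pi_T=h\,m_\infty^2$, for any direction $\hat{\mathbf k}$. In three dimensions
$$m_\infty^2=\frac{4\alpha_s}\pi\int_0^\infty p\,dp\,\Big\langle N_cf_g+T_F\sum_f(f_q+f_{\bar q})\Big\rangle .$$
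In the derivatives we write $\omega-pc=p'+p(1-c)$ and use $2(h-s^2)/(1-c)=hw+h-2-2c$. Up to terms odd in $p$,
$$\partial_kM_g=-\frac{2h}p\,K_g(p'),\qquad\partial_kM_q=\frac hp\,K_q.\tag{14}$$

In (7) the self-energy multiplies $2f_g\,{\rm Im}D_R^2=-2\pi f_g\,\delta'(k^2-\omega^2)$. Its contribution to $\mathcal N$ is therefore
$$-\frac1{2h\,\omega^{d-1}}\Big\langle\partial_k\big[k^{d-2}f_g(\mathbf k)\,{\rm tr}\,\Pi_T\big]\Big\rangle_{k=\omega}.$$
The derivative of $k^{d-2}f_g$ moves the leading order to the mass shell $k_\omega=\omega-m_\infty^2/(2\omega)$. The derivative of $\Pi_T$ is given by (14). Thus the one-gluon cut is
$$\mathcal N_1=\frac{k_\omega}\omega\langle f_g(k_\omega\mathbf v)\rangle+Z\langle f_\omega\rangle+\frac{\alpha_s}{2\pi}\int\frac{dp}\omega\Big\langle\!\!\Big\langle f_\omega\Big[-2N_c\,\phi_pK_g(p')+T_F\sum_f(\psi_p+\bar\psi_p)K_q\Big]\Big\rangle\!\!\Big\rangle_{|p|}.\tag{15}$$
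The two distributions are evaluated in the two different directions, and $Z$ is the vacuum loop.

### 3.2. The vacuum loop

Split the Wilson-line propagator into a principal value and a delta function. The principal-value part $Z_P$ follows from the last term of (15) by setting $f_g\to\frac12$ and $f_q,f_{\bar q}\to-\frac12$. Loops made only of instantaneous lines do not contribute to it in dimensional regularization.

All the integrals are then scaleless except the one with the pole at $p'=0$,
$${\rm P}\!\int dp\,\frac{{\rm sgn}(p)\,|p|^{-2\epsilon}}{\omega-p}=-\pi\cot(\pi\epsilon)\,\omega^{-2\epsilon}.$$
Using (4) and (5), we obtain
$$Z_P=\frac{\alpha_sN_c}{2\pi}\Big(\frac{\Lambda_R^2}{4\omega^2}\Big)^\epsilon\pi\cot(\pi\epsilon)\,\big[W_\epsilon-\epsilon+O(\epsilon^2)\big].$$

Crossing fixes the delta-function part. Let $Z_{em}$ be the correction when the gluon is emitted instead of absorbed. By time reversal, emission is equivalent to absorption with the Wilson line coming from the past. This flips the sign of the delta function, so $Z+Z_{em}=2Z_P$.

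Moreover, the one-loop amplitude has a single scale and is proportional to $(\omega+i0)^{-2\epsilon}$. It is real for absorption, where there is one coloured particle in each of the initial and final states and hence no rescattering. Therefore $Z_{em}=Z\cos2\pi\epsilon$, and
$$Z=\frac{Z_P}{\cos^2\pi\epsilon}=\frac{\alpha_sN_c}{2\pi}\Big(\frac{\Lambda_R^2}{4\omega^2}\Big)^\epsilon\Big[-\frac1{\epsilon^2}-\frac1\epsilon-3-\frac{5\pi^2}{12}\Big].\tag{16}$$
The difference $Z_{em}-Z=\pi\alpha_sN_c$ reproduces the term even in frequency found in [8], eq. (20).

## 4. Inelastic parton scattering

We now cut two partons with momenta $p(1,\mathbf v)$ and $p'(1,\mathbf v')$. The regions $p<0$ and $p>\omega$ describe scattering. The region $0<p<\omega$ describes the absorption of two partons. The total momentum $\mathbf k$ satisfies $k^2-\omega^2=-2pp'(1-c)$.

The pair forms a conserved current, $\mathbf k\cdot\mathbf J=\omega J^0$. It produces a transverse electric field $\omega\mathbf J_T/(k^2-\omega^2)$ and a longitudinal one of modulus $J^0/k$. The squared field, divided by $\omega^2$, is
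$$S=\frac{\sum\mathbf J^2-(2\omega^2-k^2)\sum(\mathbf k\cdot\mathbf J)^2/\omega^4}{(k^2-\omega^2)^2}.$$
For gluons we insert (8) and find
$$S_g=\frac{2(h-s^2)}{\omega^2(1-c)}+hw\Big(\frac1{p^2}+\frac1{p'^2}\Big)=\frac{h\,K_g(\omega)}{pp'}.\tag{17}$$
For quarks the Dirac trace gives $\sum\mathbf J^2=4pp'[2+(h-1)(1-c)]$ and $\sum(\mathbf k\cdot\mathbf J)^2=4\omega^2pp'(1+c)$, so that
$$S_q=\frac{h\,K_q}{2pp'}.\tag{18}$$
These are the kernels of (14), with $\omega$ and $p'$ exchanged in the argument of $K_g$.

The contribution to $G/(N_c^2-1)$ is
$$g^2\omega^2\!\int\!\frac{d^dp\,d^dp'}{(2\pi)^{2d}\,4|pp'|}\,2\pi\delta(\omega-p-p')\,{\rm sgn}(pp')\Big[\frac{N_c}2F_pF_{p'}S_g+T_F\sum_fX_p\bar X_{p'}S_q\Big],$$
summed over the signs of $p$ and $p'$. For gluons, ${\rm sgn}(pp')$ converts $-1-f_g$ into the Bose factor. For quarks it is the crossing sign. Dividing by the leading-order normalization gives
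$$\mathcal N_2=\frac{\alpha_s}{2\pi}\int\frac{dp}\omega\Big\langle\!\!\Big\langle N_cF_pF_{p'}K_g(\omega)+T_F\sum_fX_p\bar X_{p'}K_q\Big\rangle\!\!\Big\rangle_{|pp'|/\omega}.\tag{19}$$

## 5. The decay width at next-to-leading order

Let $R$ denote (19) restricted to $0<p<\omega$, with all statistical factors set to one. With $z=p/\omega$ we have
$$\int_0^1dz\,P_g\,[z(1-z)]^{-2\epsilon}=-\frac1\epsilon-\frac{11}6+\Big(\frac{2\pi^2}3-\frac{67}9\Big)\epsilon,\qquad\int_0^1dz\,P_q\,[z(1-z)]^{-2\epsilon}=\frac23+\frac{26}9\epsilon,$$
up to $O(\epsilon^2)$. Together with (4), this gives
$$R=\frac{\alpha_s}{2\pi}\Big(\frac{\Lambda_R^2}{4\omega^2}\Big)^\epsilon\Big\{N_c\Big[\frac1{\epsilon^2}+\frac{17}{6\epsilon}+\frac{203}{18}-\frac{11\pi^2}{12}\Big]-T_Fn_f\Big[\frac2{3\epsilon}+\frac{20}9\Big]\Big\}.$$
The only pole in $Z+R$ is $\alpha_s\beta_0/(4\pi\epsilon)$, with $\beta_0=(11N_c-2n_f)/3$. It is removed by renormalizing the coupling in $\sigma_n$, which leaves
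$$\delta_0=\frac{\alpha_s}{2\pi}\Big[\frac{\beta_0}2\ln\frac{\Lambda_R^2}{4\omega^2}+N_c\Big(\frac{149}{18}-\frac{4\pi^2}3\Big)-\frac{10}9n_f\Big].\tag{20}$$

We now add $R\langle f_\omega\rangle$ to (15) and subtract its integrand from (19). We also symmetrize the integrand of (15) under $p\leftrightarrow p'$.

**Soft region.** For $p'\to0$, the terms that carry the weight $|p'|^{-2\epsilon}$ combine into
$$\frac\omega{p'}\,w\,\big[F_p(\mathbf v)F_{p'}(\mathbf v')-f_\omega(\mathbf v)\phi_{p'}(\mathbf v')-\theta(p')f_\omega(\mathbf v)\big].$$
The bracket tends to $-f_\omega$ from both sides. The singularity is thus odd in $p'$ for every $\epsilon$, and it integrates to zero over a symmetric interval. The remaining term, proportional to $\phi_pf_\omega/p'$, is already a principal value. The same holds at $p=0$. There is no soft pole, and we may expand in $\epsilon$ under a principal-value integral.

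Suppose instead that $f_g\sim1/p$ at small $p$, with $pf_g$ smooth. The bracket then has an extra term $\phi_{p'}(F_p-f_\omega)$, with equal finite limits from the two sides. The result below therefore extends to such distributions as a limit of bounded ones.

**Collinear region.** For two functions of direction, define the finite form
$$\mathcal D[a,b]=\tfrac12\big\langle\!\big\langle w\,[a(\mathbf v)-a(\mathbf v')]\,[b(\mathbf v)-b(\mathbf v')]\big\rangle\!\big\rangle .$$
Expanding the product and using (4) gives
$$\langle\!\langle w\,a(\mathbf v)b(\mathbf v')\rangle\!\rangle_\rho=\langle ab\rangle\Big(-\frac1\epsilon+\ln\frac{4\rho^2}{\Lambda_R^2}-1\Big)-\mathcal D[a,b]+O(\epsilon).\tag{21}$$
From (3),
$$1+F_p+F_{p'}=\theta(pp')+\phi_p+\phi_{p'},\qquad 1-X_p-\bar X_{p'}=\theta(pp')-\psi_p-\bar\psi_{p'}.$$
The three sets of pole terms therefore assemble into
$$B_g=F_pF_{p'}-f_\omega(1+F_p+F_{p'}),\qquad B_q=X_p\bar X_{p'}-f_\omega(1-X_p-\bar X_{p'}),\tag{22}$$
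with all factors taken in the same direction. These are the gain minus loss terms for collinear $1\leftrightarrow2$ processes. The total pole is $-\alpha_s\langle\mathcal C\rangle/(2\pi\epsilon)$, where
$$\mathcal C(\omega\mathbf v)={\rm P}\!\int\frac{dp}\omega\Big[N_cP_gB_g+T_F\sum_fP_qB_q\Big].$$

The pole has the form of the leading-order term $\langle f_\omega\rangle$, so it can be absorbed into the gluon occupation number:
$$f_g^{\rm bare}=f_g(\Lambda_F)+\frac{\alpha_s}{2\pi\epsilon}\Big(\frac{\Lambda_R^2}{\Lambda_F^2}\Big)^{\epsilon}\mathcal C,\qquad\frac{\partial f_g}{\partial\ln\Lambda_F^2}=\frac{\alpha_s}{2\pi}\,\mathcal C.\tag{23}$$
The counterterm does not depend on the state $n$. It is also Lorentz invariant, because it involves only ratios of energies along one light ray. A single renormalized distribution therefore gives the widths of all states at all velocities. Note that (23) is minimal subtraction for occupation numbers. It differs by a finite term from the usual scheme for parton number densities.

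**Result.** We collect the finite parts of (21), with $\rho=|pp'|/\omega$ in (19) and $\rho=|p|$ or $|p'|$ in (15). To these we add the terms of (5) without $w$, and the $O(\epsilon)$ part of $K_q$ multiplied by the pole. The width is given by (2) with
$$\boxed{\;\mathcal N(\omega)=\frac{k_\omega}\omega\langle f_g(k_\omega\mathbf v)\rangle+\delta_0\langle f_\omega\rangle+\frac{\alpha_s}{2\pi}\,{\rm P}\!\int_{-\infty}^\infty\frac{dp}\omega\Big[N_cI_g+T_F\sum_fI_q\Big]\;}\tag{24}$$
where, with $L=\ln\dfrac{4p^2p'^2}{\omega^2\Lambda_F^2}-1$,
$$\begin{aligned}I_g={}&P_g\Big\{L\langle B_g\rangle+\langle f_\omega\phi_p\rangle\ln\frac{p'^2}{\omega^2}+\langle f_\omega\phi_{p'}\rangle\ln\frac{p^2}{\omega^2}+\mathcal D[f_\omega,F_p+F_{p'}]-\mathcal D[F_p,F_{p'}]\Big\}\\&-\frac{pp'}{\omega^2}\langle\mathbf vF_p\rangle\!\cdot\!\langle\mathbf vF_{p'}\rangle+\langle\mathbf vf_\omega\rangle\!\cdot\!\Big(\frac p{p'}\langle\mathbf vF_p\rangle+\frac{p'}p\langle\mathbf vF_{p'}\rangle\Big),\end{aligned}\tag{25}$$
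$$\begin{aligned}I_q={}&\Big(P_qL+\frac{2pp'}{\omega^2}\Big)\langle B_q\rangle+\langle X_p\rangle\langle\bar X_{p'}\rangle-\langle f_\omega\rangle\langle1-X_p-\bar X_{p'}\rangle\\&-P_q\Big\{\langle f_\omega\psi_p\rangle\ln\frac{p'^2}{\omega^2}+\langle f_\omega\bar\psi_{p'}\rangle\ln\frac{p^2}{\omega^2}+\mathcal D[f_\omega,X_p+\bar X_{p'}]+\mathcal D[X_p,\bar X_{p'}]\Big\}.\end{aligned}\tag{26}$$
By (23), the result is independent of $\Lambda_F$ at this order.

In an isotropic medium all the $\mathcal D$ terms and vector averages vanish. In an axially symmetric one, the azimuthal average of $w$ is $2/|y-y'|-1$, where $y$ and $y'$ are the cosines of the polar angles.

## 6. Cross sections and particular media

### 6.1. One-parton cross sections

The part of (24) linear in the distributions gives
$$\Gamma_n^{\rm lin}=\int\frac{d^3p}{(2\pi)^3}\Big[f_g\,\sigma_g(p)+\sum_f(f_q+f_{\bar q})\,\sigma_q(p)\Big].$$
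To obtain the cross sections, we set $x=\omega/p$ in the scattering region and integrate the terms proportional to $f_\omega$ over $0<p<\omega$. Let $\lambda=\ln(4p^2/\Lambda_F^2)-1$ and $L_x=\lambda+2\ln[(1-x)/x]$. Summed over parton colours and helicities, the cross sections are
$$\sigma_q(p)=\frac{\alpha_sT_F}{2\pi}\int_0^1\frac{dx}x\,\sigma_n(xp)\Big\{[1+(1-x)^2](L_x+1)-4(1-x)\Big\},\tag{27}$$
$$\begin{aligned}\sigma_g(p)={}&\sigma_n(p)\Big\{1+\frac{\alpha_s}{2\pi}\Big[\frac{\beta_0}2\ln\frac{\Lambda_R^2}{\Lambda_F^2}-N_c\Big(1+\frac{2\pi^2}3\Big)\Big]\Big\}\\&+\frac{\alpha_sN_c}\pi\int_0^1dx\Big\{\Big[\frac x{1-x}+\frac{1-x}x+x(1-x)\Big]L_x\,\sigma_n(xp)-\frac{\lambda+2\ln(1-x)}{1-x}\,\sigma_n(p)\Big\}.\end{aligned}\tag{28}$$
They hold for any state and at finite $N_c$. Their dependence on $\Lambda_F$ is given by the standard Altarelli–Parisi kernels, as it must be.

The rest of (24) is bilinear in the distributions, with a kernel that does not depend on the medium. It couples different energies, different directions and different species. For instance, it contains $f_g(\omega\mathbf v)f_q(p\mathbf v')$. No convolution of a cross section with $f$ or with $f(1\pm f)$ can therefore reproduce the NLO width.

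### 6.2. Moving and anisotropic plasmas

Suppose the partons moving in each direction are thermal, with their own temperature $T(\mathbf v)$ and chemical potential $\mu(\mathbf v)$. Then, for both signs of $p$,
$$F_p=\frac1{e^{p/T(\mathbf v)}-1},\qquad X_p=\frac1{e^{(p-\mu(\mathbf v))/T(\mathbf v)}+1},\qquad\bar X_p=\frac1{e^{(p+\mu(\mathbf v))/T(\mathbf v)}+1}.$$
Substitution in (22) gives $B_g=B_q=0$. For these media the width is finite without any subtraction, and $\Lambda_F$ disappears from (24). There are two important examples.

* **An equilibrium plasma moving with velocity $\mathbf u$.** Here $T(\mathbf v)/T=\mu(\mathbf v)/\mu=1/[\gamma(1-\mathbf u\cdot\mathbf v)]$. In equilibrium the statistical factor in $D^<$ is $n_B(\gamma(\omega-\mathbf k\cdot\mathbf u))$. In the first term of (24), $f_g(k_\omega\mathbf v)$ thus stands for $n_B(\gamma(\omega-k_\omega\mathbf v\cdot\mathbf u))$.
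* **The spheroidal distributions of [17].** Here $T(\mathbf v)=T/\sqrt{1+\xi(\mathbf v\cdot\mathbf n)^2}$, with any anisotropy $\xi>-1$.

For $m_D\ll\omega\ll T$, the integral in (24) is dominated by $|p|\sim T$, and $f_\omega\simeq T(\mathbf v)/\omega$. In this region the odd parts in $p$ of $P_g\ln(p'^2/\omega^2)$ and of $-\frac12P_q\ln(p'^2/\omega^2)$ both reduce to $(p/\omega)[\ln(p^2/\omega^2)+2]$. Let $n_p=N_cf_g+T_F\sum_f(f_q+f_{\bar q})$. To leading power in $\omega/T$, the last term of (24) becomes
$$\begin{aligned}\frac{\alpha_s}{\pi\omega^3}\int_0^\infty dp\,\Big\{&2p\,\langle T(\mathbf v)n_p\rangle\Big(\ln\frac{p^2}{\omega^2}+2\Big)+2p\,\mathcal D[T(\mathbf v),n_p]\\&-N_c\,p^2\big(\mathcal D[f_g,f_g]+|\langle\mathbf vf_g\rangle|^2\big)+T_F\,p^2\sum_f\big(\mathcal D[f_q,f_q]+\mathcal D[f_{\bar q},f_{\bar q}]\big)\Big\}.\end{aligned}\tag{29}$$
For these distributions $2T\int p\,f\,dp=\int p^2f(1\pm f)\,dp$ in each direction. The coefficient of $\ln\omega$ therefore has the $f(1\pm f)$ form of [4,5]. The terms that compare different directions have no counterpart in that formula.

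### 6.3. Equilibrium at rest

For $\mathbf u=0$, only $\delta_0$, the mass shift and the explicit logarithms survive. We fold the integral onto $p>0$ and write $\bar n=(f_q+f_{\bar q})/2$. Then
$$\begin{aligned}\frac{\mathcal N}{n_B(\omega)}=1+\delta_0+\frac{2\alpha_s}{\pi\omega^3}\,{\rm P}\!\int_0^\infty\!dp\,\Big\{&\sum_f\bar n\Big[\Big(p^2+\frac{\omega^2}2\Big)l_1+p\omega\,l_2\Big]\\+N_cn_B(p)&\Big[(p^2+2\omega^2)l_1+p\omega\,l_2+\frac{\omega^4}p\Big(\frac{\ln\frac{p+\omega}\omega}{p+\omega}-\frac{\ln\frac{|p-\omega|}\omega}{p-\omega}\Big)\Big]\Big\},\end{aligned}\tag{30}$$
with $l_1=\ln\big|\frac{p+\omega}{p-\omega}\big|$ and $l_2=\ln\frac{|p^2-\omega^2|}{\omega^2}-1$.

At $\mu=0$ the integral agrees term by term with the thermal part of eq. (4.2) of [7]. That part is common to the heavy-quark and quarkonium correlators [6,8]. The logarithm and the rational terms of $\delta_0$ also agree with [7]; the $\pi^2$ term depends on the Wilson-line prescription, as discussed in [8]. None of these results was used in our derivation.

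## 7. Conclusions

We have obtained the complete NLO relation between the quarkonium width and the parton distributions of a homogeneous plasma, eqs. (24)–(26). It extends the convolution formulas of [5] by one order in $\alpha_s$. It extends the equilibrium NLO result of [6,8] to moving, dense, anisotropic and non-equilibrium media.

The medium independence proposed in [5] survives at this order, and without isotropy, but it needs two additions. A two-parton kernel must accompany the cross sections, and in general the gluon distribution must be defined at a factorization scale. The second addition is unnecessary for moving equilibrium plasmas and for spheroidal distributions.

The result is of fixed order and relies on $E\gg m_D$ and $p_{Hard}a_0\ll1$. It does not cover the regimes that need Debye resummation, and it does not describe plasma instabilities at the scale $m_D$. We have shown factorization only at NLO. When $\mathcal C\neq0$, the distribution $f_g(\Lambda_F)$ is an input, as a parton density is. Relating it to the distribution of a given kinetic theory requires a separate matching at transverse momenta of order $m_D$.

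## References

[1] G. Bhanot and M. E. Peskin, Nucl. Phys. B 156 (1979) 391.

[2] M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP 03 (2007) 054, hep-ph/0611300.

[3] N. Brambilla, M. A. Escobedo, J. Ghiglieri and A. Vairo, JHEP 12 (2011) 116, arXiv:1109.5826.

[4] N. Brambilla, M. A. Escobedo, J. Ghiglieri and A. Vairo, JHEP 05 (2013) 130, arXiv:1303.6097.

[5] M. A. Escobedo, *The relation between cross-section, decay width and imaginary potential of heavy quarkonium in a quark-gluon plasma* (2014).

[6] T. Binder, K. Mukaida, B. Scheihing-Hitschfeld and X. Yao, JHEP 01 (2022) 137, arXiv:2107.03945.

[7] Y. Burnier, M. Laine, J. Langelage and L. Mether, JHEP 08 (2010) 094, arXiv:1006.0867.

[8] B. Scheihing-Hitschfeld and X. Yao, arXiv:2306.13127.

[9] N. Brambilla, P. Panayiotou, S. Säppi and A. Vairo, arXiv:2505.16604.

[10] M. A. Escobedo, F. Giannuzzi, M. Mannarelli and J. Soto, arXiv:1304.4087.

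[11] T. Song and S. H. Lee, hep-ph/0501252.

[12] G. Barton, Ann. Phys. 200 (1990) 271; J. Frenkel and J. C. Taylor, Nucl. Phys. B 374 (1992) 156.

[13] S. M. H. Wong, hep-ph/0404222, and references therein.

[14] G. Mangano, G. Miele and G. Migliore, Nuovo Cim. A 108 (1995) 867; G. C. Nayak, arXiv:0905.3922.

[15] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 01 (2003) 030, hep-ph/0209353.

[16] X. Yao and T. Mehen, JHEP 02 (2021) 062, arXiv:2009.02408.

[17] P. Romatschke and M. Strickland, Phys. Rev. D 68 (2003) 036004, hep-ph/0304092.
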